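\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}_{\theta}}

\title{Short proofs for stationary actions of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avraham-Re'em and Bj\"orklund proved that stationary actions of noncompact locally compact groups are conservative. We derive this theorem from a one-line identity in \(L^{2}(G)\), with no use of random walk paths, martingales or the Poisson boundary. The same identity shows that stationary actions are never of type \(\mathrm{II}_{\infty}\).

We also shorten the proofs of their theorems on Harnack's inequality and on compact Radon--Nikodym models. In particular, a Poisson boundary without the \(\mathrm{SAT}^{\ast}\) property is obtained from the random affine map \(x\mapsto Z^{2}(x+Z')\), where \(Z\) and \(Z'\) are independent standard Gaussians.
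\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Let \(G\) be a locally compact second countable (lcsc) group. A probability measure \(\theta\) on \(G\) is {\bf admissible} if it has a density with respect to Haar measure and no proper closed subsemigroup has full \(\theta\)-measure. The pair \((G,\theta)\) is then a {\bf measured group}. A Borel action of \(G\) on a standard probability space \((X,\mu)\) is {\bf stationary} if
\[\mu(A)=\int_{G}\mu(h^{-1}.A)\,d\theta(h)\quad\text{for every Borel set }A\subseteq X.\]

Such actions originate in Furstenberg's boundary theory \cite{F}. Their recurrence, their invariant measures and their Radon--Nikodym cocycles are the subject of four theorems of Avraham-Re'em--Bj\"orklund \cite[Thms.~1.1--1.4]{AB}. Our main purpose is to give a simple proof of the first one, on conservativity. We prove the other three as well, keeping their numbering and their full generality. No result of \cite{AB} is used in the proofs.

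\smallskip

Recurrence was established for countable groups by Furstenberg--Glasner \cite{FG}. A related result for countable groups is the no-core principle of Hartman--Kalma \cite{HK}, whose proof uses the classification of Markov chains. In the general statement, \(m_{G}\) denotes a left Haar measure.

\begin{thm}\label{mthm:cons}
If the measured group \((G,\theta)\) is not compact, then all stationary \((G,\theta)\)-spaces \((X,\mu)\) are conservative. That is, for every Borel set \(A\subseteq X\),
\[m_{G}\left(\{g\in G:x\in g.A\}\right)=+\infty\quad\text{for }\mu\text{-a.e. }x\in A.\]
\end{thm}

There are two proofs in \cite[\S3]{AB}. One combines martingale convergence, an escape lemma for the random walk, and an inductive choice of random times. The other turns a transient set into a harmonic function, represents this function on the Poisson boundary, and concludes by the ergodicity of the boundary and a divergence lemma for integrals along its orbits. We keep the opening step of the second proof, and observe that the function it produces is a vector of \(L^{2}(G)\) which is the average of its own translates. Such a vector is zero, and the proof ends there.

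The fact about \(L^{2}(G)\) is well known, and we include its proof. It is a case of the Liouville theorem for \(L^{p}\)-harmonic functions (see Chu \cite{Chu}), and it is close to the nonexistence of stationary probability measures on \(G\) itself (see the exercises \cite{Bou}). For countable groups, summable harmonic functions also occur in the work of Hartman--Zimhoni on stationary actions \cite[\S5]{HZ}.

\smallskip

The same Hilbert space argument, carried out on \(X\) instead of \(G\), gives the second theorem. Its proof in \cite[\S4]{AB} goes through the ergodicity of a skew product over the Bernoulli shift.

\begin{thm}\label{mthm:type}
If an ergodic stationary \((G,\theta)\)-space \((X,\mu)\) has a nonzero \(\sigma\)-finite invariant measure \(m\ll\mu\), then \(\mu\) is invariant. Thus the action is of type \(\mathrm{III}\) unless it preserves \(\mu\).
\end{thm}

The remaining theorems concern the set \(\HH\) of positive \(\theta\)-harmonic functions \(u\) on \(G\) with \(u(e_{G})=1\), and the {\bf harmonic majorant} of \cite{AB},
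\[\mm(g):=\sup\{u(g):u\in\HH\}.\]
{\bf Harnack's inequality} is the assertion that \(\mm\) is finite everywhere.

\begin{thm}\label{mthm:Harnack}
Harnack's inequality holds whenever the density of \(\theta\) is compactly supported and lies in \(L^{p}(G)\) for some \(1<p\leq+\infty\). It fails for a certain admissible measure on \(\mathrm{Aff}(\RR)\), whose Poisson boundary \((\RR,\mu)\) satisfies
\[\Big\Vert\frac{dg\mu}{d\mu}\Big\Vert_{L^{\infty}(\mu)}=+\infty\quad\text{for every nontrivial translation }g.\]
This boundary has the \(\mathrm{SAT}\) property and lacks the \(\mathrm{SAT}^{\ast}\) property.
\end{thm}

As in \cite[\S6]{AB}, the first assertion starts from Young's inequality, and the second rests on a stationary density that blows up at the origin. We choose a different random walk, for which each of the two required estimates takes one line.

\begin{thm}\label{mthm:model}
Suppose that \(\int_{G}\mm\,d\theta<+\infty\). Then there are a compact metric \(G\)-space \(\mathbb{G}\) and a continuous cocycle \(\mathfrak{g}:G\times\mathbb{G}\to\RR_{>0}\), with \(g\mapsto\mathfrak{g}_{g^{-1}}(z)\) harmonic for every \(z\in\mathbb{G}\), that have the following property. For each stationary \((G,\theta)\)-space \((X,\mu)\), some invariant conull subset of \(X\) admits an equivariant Borel injection \(\iota\) into \(\mathbb{G}\) such that \(\widehat{\mu}:=\iota_{\ast}\mu\) satisfies
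\[\frac{dg^{-1}\widehat{\mu}}{d\widehat{\mu}}=\mathfrak{g}_{g}\quad\widehat{\mu}\text{-a.e., for every }g\in G.\]
This applies in particular when \(\theta\) has a compactly supported \(L^{p}\)-density with \(p>1\).
\end{thm}

Here the space \(\mathbb{G}\) and the plan of the proof are those of \cite[\S7]{AB}. The main change is that the map into \(\HH\) is obtained as a limit of ratios of measures, so that there is no need to choose a strict cocycle and then regularize it.

\subsubsection*{Organization}

Section~\ref{sct:fund} fixes notation and records standard facts. Section~\ref{sct:cons} contains the whole proof of Theorem~\ref{mthm:cons}. Theorems~\ref{mthm:type}, \ref{mthm:Harnack} and~\ref{mthm:model} are proved in Sections~\ref{sct:acim}, \ref{sct:Harnack} and~\ref{sct:model}, respectively.

\section{Fundamentals}\label{sct:fund}

\subsection{Measured groups and their actions}

Throughout, \((G,\theta)\) is a measured group and \(\varphi:=d\theta/dm_{G}\). By admissibility, the supports of the convolution powers \(\theta^{\ast n}\), \(n\geq1\), have dense union. We will use the Steinhaus--Weil theorem \cite[(20.17)]{HR}: if a Borel set \(E\subseteq G\) has positive Haar measure, then \(EE\) has nonempty interior. In particular, a Borel subgroup of positive Haar measure is open, and hence closed.

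A {\bf Borel \(G\)-space} is a standard Borel space \(Y\) with a jointly Borel action \((g,y)\mapsto g.y\). The group acts on itself by left translations. For a measure \(m\) and a Borel function \(f\geq0\) on \(Y\), we write
\[gm(A):=m(g^{-1}.A),\qquad gf(y):=f(g^{-1}.y),\qquad\theta\ast f(y):=\int_{G}hf(y)\,d\theta(h).\]

\subsection{Harmonic functions}\label{sct:harm}

This subsection is not needed for the proof of Theorem~\ref{mthm:cons}. A measurable function \(u:G\to\RR_{\geq0}\) is {\bf harmonic} if it coincides everywhere with
\[u\ast\theta(g):=\int_{G}u(gh)\,d\theta(h)=\int_{G}u\cdot g\varphi\,dm_{G}.\]
Since \(g\mapsto g\varphi\) is continuous in \(L^{1}(G)\), the function \(u\ast\theta\) is continuous whenever \(u\) is bounded. Hence bounded harmonic functions are continuous, and every harmonic function \(u=\sup_{n}\left(\min\{u,n\}\ast\theta\right)\) is lower semicontinuous.

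If \((X,\mu)\) is stationary and \(A\subseteq X\) is Borel, then \(g\mapsto g\mu(A)\) is bounded and harmonic. When \(\mu(A)=0\), this continuous function vanishes on the support of each \(\theta^{\ast n}\), hence everywhere. Thus \(\mu\) is quasi-invariant, and whenever \(\mu(A)>0\), the formula
\begin{equation}\label{eq:uA}
u_{A}(g):=g\mu(A)/\mu(A)
\end{equation}
defines an element of \(\HH\).

\section{Conservativity and recurrence}\label{sct:cons}

For a Borel set \(A\) in a Borel \(G\)-space \(X\), put
\[R_{A}(x):=\{g\in G:x\in g.A\},\quad x\in X.\]
A nonsingular \(G\)-space \((X,\mu)\) is {\bf conservative} if \(m_{G}(R_{A}(x))=+\infty\) for every \(A\) and \(\mu\)-a.e. \(x\in A\). For the equivalent formulations see Avraham-Re'em--Peterzil \cite{AP}. This one plainly excludes transient sets of positive measure. It also gives Poincar\'e recurrence at once: if \(\mu(A)>0\), then
\[\int_{G}\mu(A\cap g.A)\,dm_{G}(g)=\int_{A}m_{G}(R_{A}(x))\,d\mu(x)=+\infty,\]
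so \(\{g:\mu(A\cap g.A)>0\}\) has infinite Haar measure and is not relatively compact.

The following lemma is the usual strict convexity argument in Hilbert space. A similar expansion of a square appears in \cite[Fact~4.3]{AB}, in the discussion of ergodicity.

\begin{lem}\label{lem:L2}
Let \(m\) be a \(\sigma\)-finite invariant measure on a Borel \(G\)-space. If \(0\leq f\in L^{2}(m)\) and \(\theta\ast f=f\) a.e., then \(gf=f\) a.e. for every \(g\in G\).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:L2}]
Since \(\Vert hf\Vert_{2}=\Vert f\Vert_{2}\), Tonelli's theorem gives
\[\int_{G}\Vert hf-f\Vert_{2}^{2}\,d\theta(h)=2\Vert f\Vert_{2}^{2}-2\langle\theta\ast f,f\rangle=0.\]
So the Borel subgroup \(\{h:\Vert hf-f\Vert_{2}=0\}\) has full \(\theta\)-measure. Having positive Haar measure it is closed, and by admissibility it is \(G\).
\end{proof}

The sets \(W\) in the next proof are those of \cite{AP} and \cite[\S3.2]{AB}.

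\begin{proof}[Proof of Theorem~\ref{mthm:cons}]
It suffices to show that \(W:=\{x\in A:m_{G}(R_{A}(x))\leq r\}\) is null for each \(r\in\mathbb{N}\). As \(R_{A}(g.x)=gR_{A}(x)\), the Borel function \(m_{G}(R_{A}(\cdot))\) is constant on orbits. Hence \(m_{G}(R_{W}(x))\leq r\) if the orbit of \(x\) meets \(W\), and otherwise \(R_{W}(x)\) is empty. Therefore the function \(v(g):=\mu(g.W)\in[0,1]\) satisfies
\[\int_{G}v^{2}\,dm_{G}\leq\int_{G}v\,dm_{G}=\int_{X}m_{G}(R_{W}(x))\,d\mu(x)\leq r.\]
Stationarity, applied to the set \(g.W\), reads
\begin{equation}\label{eq:v}
v(g)=\int_{G}v(h^{-1}g)\,d\theta(h)=\theta\ast v(g).
\end{equation}
By Lemma~\ref{lem:L2} for \(m=m_{G}\), the finite measure \(v\,dm_{G}\) is left invariant. A noncompact group has no finite Haar measure, so \(v=0\) \(m_{G}\)-a.e. Since \(\theta\ll m_{G}\) and inversion preserves Haar null sets, \eqref{eq:v} gives \(\mu(W)=v(e_{G})=0\).
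\end{proof}

\section{Absolutely continuous invariant measures}\label{sct:acim}

An {\sc a.c.i.m.} of \((X,\mu)\) is a nonzero \(\sigma\)-finite invariant measure \(m\ll\mu\). In this section, invariance of sets is understood modulo \(\mu\). We prove a statement that does not require ergodicity.

\begin{prop}\label{prop:acim}
If \(m\) is an {\sc a.c.i.m.} of a stationary \((G,\theta)\)-space \((X,\mu)\), then the set \(E:=\{dm/d\mu>0\}\) and the measure \(\mu|_{E}\) are invariant.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:acim}]
By quasi-invariance, \(\mu|_{g.E}\sim g(\mu|_{E})\sim gm=m\sim\mu|_{E}\) for every \(g\in G\). Hence \(E\) is invariant, and so \(\mu|_{E}\) is stationary. As \(m\) is invariant, the density \(f:=d\mu|_{E}/dm\in L^{1}(m)\) satisfies \(\theta\ast f=f\) \(m\)-a.e.

Put \(f_{n}:=\min\{f,n\}\in L^{1}(m)\cap L^{2}(m)\). Then \(\theta\ast f_{n}\leq\min\{\theta\ast f,n\}=f_{n}\), and the two sides have the same finite integral, so they agree \(m\)-a.e. By Lemma~\ref{lem:L2} each \(f_{n}\) is invariant, hence so are \(f\) and \(\mu|_{E}\).
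\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:type}]
The set \(E\) of Proposition~\ref{prop:acim} has positive measure, so by ergodicity \(\mu|_{E}=\mu\).
\end{proof}

The decomposition of \cite[Thm.~4.1]{AB} also follows, without passing to ergodic components. The invariant sets \(E\) for which \(\mu|_{E}\) is invariant are closed under countable unions, so there is a largest one modulo \(\mu\), say \(X_{1}\). By Proposition~\ref{prop:acim}, \(X\setminus X_{1}\) carries no {\sc a.c.i.m.} No smaller such \(E\) has this property, because \(\mu|_{X_{1}\setminus E}\) is an {\sc a.c.i.m.} on its complement.

\section{Harnack's inequality and its failure}\label{sct:Harnack}

\subsection{Compactly supported densities}

We use Young's inequality \cite[Lemma~2.1]{KR} in the following form. If \(1\leq p,q,s\leq+\infty\) and \(1/p+1/q=1+1/s\), then the convolution of compactly supported functions in \(L^{p}(G)\) and \(L^{q}(G)\) lies in \(L^{s}(G)\). The modular function plays no role here, being bounded above and below on compact sets.

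\begin{proof}[Proof of Theorem~\ref{mthm:Harnack} (first part)]
Choose \(n\geq2\) with \(n/(n-1)\leq p\). By Young's inequality and induction, the density \(\varphi_{j}\) of \(\theta^{\ast j}\) lies in \(L^{n/(n-j)}(G)\) for \(1\leq j\leq n\). Thus \(\varphi_{n}\) is bounded, and \(\theta^{\ast(n+1)}\) has the continuous, compactly supported density \(\psi(x):=\int_{G}\varphi(xh)\varphi_{n}(h^{-1})\,dm_{G}(h)\).

The probability measure \(\sigma:=\sum_{k\geq1}2^{-k}\theta^{\ast k}\) has full support, so the density \(w:=\int_{G}h\psi\,d\sigma(h)\) of \(\sigma\ast\theta^{\ast(n+1)}\) is continuous and everywhere positive. Every \(u\in\HH\) satisfies \(\int_{G}uw\,dm_{G}=1\) and \(u(g)=\int_{G}u\cdot g\psi\,dm_{G}\). Hence
\begin{equation}\label{eq:Harnack}
\mm(g)\leq\frac{\max\psi}{\min\{w(x):x\in g\cdot\operatorname{supp}\psi\}}<+\infty,
\end{equation}
and this bound is uniform for \(g\) in a compact set.
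\end{proof}

\subsection{A Gaussian walk on the affine group}

A nonsingular \(G\)-space \((X,\mu)\) is {\bf SAT} if \(\sup_{g}g\mu(A)=1\) whenever \(\mu(A)>0\). It is {\bf SAT\(^{\ast}\)} if moreover each \(dg\mu/d\mu\) is essentially bounded \cite{K}. A Poisson boundary is SAT, because its Poisson transform is an isometry and sends \(\mathbf{1}_{A}\) to \(g\mapsto g\mu(A)\).

Write \((a,b)\in\mathrm{Aff}(\RR)\) for the map \(x\mapsto ax+b\), where \(a>0\). We identify the boundary by the same classical theorem as in \cite[\S6.3]{AB}; see \'Elie \cite{E} and also Raugi \cite{R}.

\begin{thm}[\'Elie]\label{thm:Elie}
Let \(\theta\) be an admissible measure on \(\mathrm{Aff}(\RR)\) such that \(|\log a|\) and \(\log^{+}|b|\) are \(\theta\)-integrable and \(\int\log a\,d\theta<0\). Then \(\RR\) carries a unique stationary probability measure \(\mu\), and \((\RR,\mu)\) is the Poisson boundary.
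\end{thm}

\begin{proof}[Proof of Theorem~\ref{mthm:Harnack} (second part)]
Let \(Z,Z'\) be independent standard Gaussians, and let \(\theta\) be the law of
\[x\mapsto Z^{2}(x+Z').\]
It has an everywhere positive density, so it is admissible. The moment conditions of Theorem~\ref{thm:Elie} hold, and \(\mathbb{E}[\log Z^{2}]<\log\mathbb{E}[Z^{2}]=0\). Let \((\RR,\mu)\) be the Poisson boundary.

Take \(\xi\) of law \(\mu\), independent of \((Z,Z')\), and put \(Y:=\xi+Z'\). Then \(Y\neq0\) almost surely, \(\mathbb{P}(|Y|\leq1)>0\), and by stationarity \(Z^{2}Y\) has law \(\mu\). So there is \(c>0\) such that
\[\mu([-\epsilon,\epsilon])\geq\mathbb{P}(|Y|\leq1)\,\mathbb{P}(Z^{2}\leq\epsilon)\geq c\sqrt{\epsilon},\qquad0<\epsilon<1.\]
The density \((2\pi a)^{-1/2}e^{-a/2}\) of \(Z^{2}\) is at most \(1/a\). Hence for every \(y\neq0\) the density of \(Z^{2}y\) at \(x\) is at most \(1/|x|\), and conditioning on \(Y\) gives
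\[d\mu(x)\leq|x|^{-1}dx.\]
Let \(g\) be the translation by \(t\neq0\), and let \(I:=[t-\epsilon,t+\epsilon]\) with \(\epsilon<\min\{1,|t|/2\}\). Then \(g\mu(I)\geq c\sqrt{\epsilon}\), so \(\mu(I)>0\) by quasi-invariance, and
\[u_{I}(g)=\frac{g\mu(I)}{\mu(I)}\geq\frac{c\sqrt{\epsilon}}{4\epsilon/|t|}\xrightarrow[\epsilon\to0]{}+\infty.\]
Both \(\Vert dg\mu/d\mu\Vert_{L^{\infty}(\mu)}\) and \(\mm(g)\) are at least \(u_{I}(g)\), so both are infinite.
\end{proof}

\section{The compact Radon--Nikodym model}\label{sct:model}

\subsection{Compactness of the space of harmonic functions}

The group acts on \(\HH\) by
\[(g.u)(h):=u(g^{-1}h)/u(g^{-1}).\]
Since \(g^{-1}.u\leq\mm\), we have
\begin{equation}\label{eq:sub}
u(gh)\leq u(g)\,\mm(h)\leq\mm(g)\,\mm(h),\qquad u\in\HH,\ g,h\in G.
\end{equation}
Thus \(\mm\) is submultiplicative. By \S\ref{sct:harm} it is lower semicontinuous, and in particular Borel.

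\begin{prop}\label{prop:compact}
If \(\int_{G}\mm\,d\theta<+\infty\), then \(\HH\) is a compact subset of \(C(G)\) in the (metrizable) topology of locally uniform convergence.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:compact}]
The semigroup \(S:=\{\mm<+\infty\}\) has full \(\theta\)-measure, so it is dense. Some set \(\{\mm\leq c\}\) has positive Haar measure, so by the Steinhaus--Weil theorem \(\mm\leq c^{2}\) on a nonempty open set \(O\). The open sets \(sO\), \(s\in S\), cover \(G\), and therefore \(\mm\) is locally bounded.

For compact sets \(C,L\subseteq G\), put \(\varphi_{L}:=\varphi\mathbf{1}_{L}\). Splitting \(u(g)=\int_{G}u(gh)\,d\theta(h)\) along \(L\) and using \eqref{eq:sub}, we get for \(u\in\HH\) and \(g,g'\in C\),
\[|u(g)-u(g')|\leq\sup_{CL}\mm\cdot\Vert g\varphi_{L}-g'\varphi_{L}\Vert_{L^{1}(G)}+\sup_{C}\mm\cdot\int_{G\setminus L}\mm\,d\theta.\]
The last term is small for large \(L\), and for fixed \(L\) the first tends to \(0\) as \(g'\to g\). So \(\HH\) is equicontinuous, and it is relatively compact by the Arzel\`a--Ascoli theorem. A limit of elements of \(\HH\) equals \(1\) at \(e_{G}\), and it is harmonic by \eqref{eq:sub} and dominated convergence. It is positive because \eqref{eq:sub} gives \(u(g)\geq1/\mm(g^{-1})\) for all \(u\in\HH\). Hence \(\HH\) is closed.
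\end{proof}

\subsection{Construction of the model}

We need two classical facts about an lcsc group \(G\).
\begin{enumerate}
\item[(a)] There is a compact metric space \(\mathbb{Y}\) with a continuous \(G\)-action, such that every Borel \(G\)-space has an equivariant Borel injection into \(\mathbb{Y}\) (Mackey--Varadarajan \cite[Thm.~5.7]{V}).
\item[(b)] Let \(\rho\) be a Borel map from a nonsingular \(G\)-space to a Borel \(G\)-space, with \(\rho(g.x)=g.\rho(x)\) a.e. for each \(g\). Then \(\rho\) agrees a.e. with an equivariant Borel map defined on an invariant conull Borel set \cite[Prop.~B.5]{Z}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{mthm:model}]
Let \(\mathbb{G}:=\HH\times\mathbb{Y}\) with the diagonal action, and let \(\mathfrak{g}_{g}(u,y):=u(g^{-1})\). By Proposition~\ref{prop:compact}, \(\mathbb{G}\) is compact and metrizable. The formulas show that the action is continuous and that \(\mathfrak{g}\) is a continuous cocycle. The function \(g\mapsto\mathfrak{g}_{g^{-1}}(u,y)\) is \(u\), which is harmonic.

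Let \((X,\mu)\) be stationary. Take a refining sequence \((\mathcal{P}_{n})\) of finite partitions generating the Borel sets of \(X\), and let \(\mathcal{P}_{n}(x)\) be the cell of \(x\). For a.e. \(x\) all these cells have positive measure, so \eqref{eq:uA} defines \(u_{\mathcal{P}_{n}(x)}\in\HH\). For each \(g\in G\), martingale convergence gives
\[u_{\mathcal{P}_{n}(x)}(g)=\mathbb{E}_{\mu}\Big[\frac{dg\mu}{d\mu}\,\Big|\,\mathcal{P}_{n}\Big](x)\longrightarrow\frac{dg\mu}{d\mu}(x)\quad\text{for a.e. }x.\]
Applying this to all \(g\) in a countable dense set \(D\subseteq G\), we see that for a.e. \(x\) the sequence \(u_{\mathcal{P}_{n}(x)}\) has only one limit point in the compact space \(\HH\). Its limit defines a Borel map \(\rho:X\to\HH\), taken to be constant on the exceptional null set, and \(\rho(x)(g)=\frac{dg\mu}{d\mu}(x)\) a.e. for every \(g\in G\).

For each \(g\in G\) and a.e. \(x\), we have for all \(h\in D\),
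\[\rho(g.x)(h)=\frac{dh\mu}{d\mu}(g.x)=\frac{dg^{-1}h\mu}{dg^{-1}\mu}(x)=\frac{\rho(x)(g^{-1}h)}{\rho(x)(g^{-1})}=(g.\rho(x))(h),\]
and hence \(\rho(g.x)=g.\rho(x)\) by continuity. By (b) we may take \(\rho\) to be equivariant on an invariant conull set. Let \(\kappa:X\to\mathbb{Y}\) be given by (a). On that set \(\iota:=(\rho,\kappa)\) is an equivariant Borel injection, and
\[g^{-1}\widehat{\mu}=\iota_{\ast}(g^{-1}\mu)=\iota_{\ast}\big((\mathfrak{g}_{g}\circ\iota)\cdot\mu\big)=\mathfrak{g}_{g}\cdot\widehat{\mu},\qquad g\in G.\]

Finally, if \(\theta\) has a compactly supported \(L^{p}\)-density with \(p>1\), then \(\mm\) is bounded on the support of \(\theta\) by \eqref{eq:Harnack}, so it is \(\theta\)-integrable.
\end{proof}

\end{document}
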